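\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\s}{\mathfrak s}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\da}{{\dot\alpha}}

\begin{document}

\title{Universal invariant renormalization of $N=1$ supersymmetric gauge theories in closed form.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed formula is derived for the subtractions which restore supersymmetry and the Slavnov--Taylor identities in renormalizable $N=1$ gauge theories with any compact gauge group. It covers all vertices at once and has the same form in every loop. The regularization must obey the quantum action principle, but may break supersymmetry, gauge invariance and Lorentz invariance. The formula fails only if the chiral anomaly is present. It is applied to two infinite families of one-loop vertices.
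\end{abstract}

\section{Introduction.}

Our subject is the renormalization of $N=1$ supersymmetric gauge theories with a regularization that breaks their symmetries.

The gauge superfield $V$ is dimensionless, so attaching $V$-lines to a divergent vertex does not improve its convergence. A noninvariant regularization therefore requires infinitely many noninvariant counterterms in each loop. Higher covariant derivatives \cite{HD} avoid them at the price of complicated Feynman rules. Dimensional reduction is simpler, and a recent version of it has passed a four-loop test \cite{CM}, but we know of no proof that it is invariant in all orders.

Algebraic renormalization shows that the counterterms exist. Supersymmetry can be restored \cite{PSS}, and the only obstruction to the Slavnov--Taylor (ST) identity is the chiral anomaly \cite{PS,PSbook}. Finding the counterterms is a separate problem. It has been treated in models where they are finite in number: in the Wess--Zumino gauge at one loop \cite{HKS}, in pure Yang--Mills theory to all orders \cite{Q1}, and in nonsupersymmetric chiral theories \cite{GHS,CFV}, where work is continuing \cite{recent}. In superspace, the one-loop tuning for a supersymmetric cut-off was discussed in \cite{BV}.

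Following \cite{Sl}, Slavnov and Stepanyantz built the Ward identities of supersymmetric electrodynamics into the subtraction itself \cite{SS1}. They later extended the method to supersymmetric Yang--Mills theory \cite{SS2}. Their procedure has three limitations. The regularization has to be manifestly supersymmetric. The subtractions are defined recursively, with a new basis of superspace structures and a new linear system for each number of legs. Finally, the solvability of these systems is inferred from the absence of anomalies, and is not derived within the method.

Here we remove all three, for any compact gauge group and any renormalizable chiral matter. The result is formula (\ref{main}). It consists of a group average, a product of four explicit projectors, one-parameter integrals and an inverse Casimir operator. No basis of vertices is chosen and there is no recursion in the number of legs. We prove that the formula restores the identities whenever this is possible, and it gives the obstruction explicitly otherwise. We are not aware of an earlier formula of this kind.

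The existence of the counterterms and the form of the anomaly are known, as said above, and several of our tools are borrowed. Contractible pairs of jet coordinates, the Casimir homotopy and the expansion in sources are standard in BRST cohomology \cite{BBH}. The use of a covariant current, its functional curl and its integral along a ray goes back to \cite{cov}. It was applied in superspace to the one-loop matter determinant in \cite{MO,OOSY}, where the current comes from a covariant regularization. We construct the current from the breaking itself, which makes the idea available in any loop and for any regularization.

Section \ref{S2} fixes the notation and the assumptions. The formula is constructed and proved in Section \ref{S3}, and used at one loop in Section \ref{S4}. The Conclusion states what remains open.

\section{Supersymmetric gauge theories.}
\label{S2}

Let $G$ be a compact connected group. Its Lie algebra $\g=\z\oplus\s$ is the sum of the center and the semisimple part. We use a basis which is orthonormal for an invariant product $\langle\,,\rangle$, with structure constants $f_{abc}$. The superspace conventions are those of \cite{WB}, continued to Euclidean space. In particular $\int d^8z=\int d^6z\,(-\frac14\bar D^2)$ and $\{D_\alpha,\bar D_\da\}=-2i\sigma^\mu_{\alpha\da}\partial_\mu$. With $U=e^V$ and $W_\alpha=-\frac14\bar D^2(U^{-1}D_\alpha U)$, the invariant action is
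\begin{equation}
S_{inv}=\int d^8z\,\bar\Phi U\Phi+\Big[\int d^6z\,\Big(\frac{1}{16e^2}\,\mathrm{tr}\,W^\alpha W_\alpha+\frac16\lambda_{ijk}\Phi^i\Phi^j\Phi^k\Big)+\mbox{c.c.}\Big].
\end{equation}
Each factor of $G$ may have its own coupling. Masses are included by letting some $\Phi^i$ be external singlets, which are set equal to constants at the end. The model of \cite{SS1} is the case $G=U(1)$, our $V$ being twice the superfield used there.

The BRST transformations contain a chiral ghost $c$ and an antichiral ghost $\bar c$:
\begin{equation}
\gamma U=\bar cU+Uc,\quad \gamma\Phi=-c\Phi,\quad \gamma\bar\Phi=-\bar\Phi\bar c,\quad \gamma c=-c^2,\quad \gamma\bar c=\bar c^2 .
\end{equation}
We couple them to sources $V^*,\Phi^*,c^*$ and their conjugates, with $c^*\in\s$. Let $S$ be the sum of $S_{inv}$ and the source terms. The superfields $V,V^*$ are unconstrained, while $c,\Phi,\Phi^*,c^*$ are chiral. Their quantum numbers are as follows, with $R(\theta)=1$:
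\begin{center}
\begin{tabular}{l|cccccc}
 & $V$ & $c$ & $\Phi$ & $V^*$ & $\Phi^*$ & $c^*$\\ \hline
dimension & 0 & 0 & 1 & 2 & 2 & 3\\
$R$-charge & 0 & 0 & $2/3$ & 0 & $4/3$ & 2\\
ghost number & 0 & 1 & 0 & $-1$ & $-1$ & $-2$\\
source degree & 0 & 0 & 0 & 1 & 1 & 2
\end{tabular}
\end{center}
The gauge is fixed by a linear supersymmetric condition, as in \cite{SS1,SS2}. The antighosts then enter the interaction only as a shift of $V^*$. Amplitudes and counterterms with antighost legs are obtained by making this shift, and we shall not write them. The abelian ghosts are free, so neither they nor the abelian components of $V^*$ occur in one-particle irreducible loop diagrams.

Let $\Gamma=S+\sum_L\hbar^L\Gamma^{(L)}$ be the effective action without the gauge fixing term. The ST identity is $(\Gamma,\Gamma)=0$, where the bracket pairs each field with its source. Its $L$-loop term is
\begin{equation}\label{ST}
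b\,\Gamma^{(L)}+J=0,\qquad b=(S,\cdot\,),\qquad J=\frac12\sum_{k=1}^{L-1}\big(\Gamma^{(k)},\Gamma^{(L-k)}\big).
\end{equation}
The operator $b$ splits as $b=\gamma+\kappa$. Here $\gamma$ preserves the source degree: it is extended so that each source transforms contragrediently to a variation of its field. The operator $\kappa$ acts only on the sources, lowers their degree by one and introduces no ghosts. From $b^2=0$ we have $\gamma^2=\kappa^2=\gamma\kappa+\kappa\gamma=0$.

The action has the compact group of rigid symmetries $\cG=Spin(4)\times U(1)_R\times G$. If it is invariant under charge conjugation, we adjoin this transformation to $\cG$. By charge conjugation we mean a linear symmetry which preserves chirality and acts on $\g$ as an automorphism equal to $-1$ on a Cartan subalgebra.

Functionals are formal series in the fields, without a constant term. A functional is \emph{local} if each term is the $x$-integral of a polynomial in the component fields and their derivatives. Its dimension is that of the integrand. Let $\cF$ be the space of local functionals of dimension $\le4$ which are invariant under supersymmetry and $\cG$, contain no abelian component of $V^*$, and are invariant under the constant shift
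\begin{equation}\label{shift}
c\to c+\epsilon,\qquad \bar c\to\bar c-\epsilon,\qquad \epsilon\in\z .
\end{equation}
The shift commutes with $\kappa$, and its commutator with $\gamma$ is a rigid $\z$-transformation. Hence $\gamma$ and $\kappa$ map $\cF$ to itself.

We now state what is required of the regularization, whose parameter is $M$. Suppose that counterterms have been chosen so that the terms $\Gamma^{(k)}$, $0<k<L$, are finite, have all the above symmetries, satisfy (\ref{ST}), and contain no abelian ghosts or abelian components of $V^*$. Let $\Gamma_M$ be the $L$-loop term computed with these counterterms. We call the regularization \emph{admissible} if the following holds in every order.
\begin{itemize}
\item[(A1)] $\Gamma_M=\Gamma'+Z_M+o(1)$ as $M\to\infty$. Here $\Gamma'$ is translation invariant and independent of $M$, and $Z_M$ is local of dimension $\le4$.
\item[(A2)] The changes of $\Gamma'$ under $\cG$ are local of dimension $\le4$, and its supersymmetry variations are local of dimension $\le9/2$. The breaking $b\Gamma'+J$ is local, has dimension $\le4$ and is annihilated by $b$.
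\end{itemize}
These are the standard statements of the $R$-operation, the quantum action principle and the consistency condition \cite{PSo}. We do not reprove them. Locality of the breaking is also the starting point of \cite{SS1,SS2}. The terms $o(1)$ will be dropped.

Off-shell superfield amplitudes may need an infrared regulator \cite{IR}. If a cut-off respecting supersymmetry and $\cG$ is inserted in the propagators, as in \cite{BV}, the identity acquires one more term built from lower orders. This term is then included in $J$, and (A2) refers to the modified identity. Apart from (A2), we use only the following about $J$: it is invariant under supersymmetry, $\cG$ and (\ref{shift}), is at most linear in the abelian ghosts, and contains no abelian component of $V^*$.

\section{Universal invariant renormalization in closed form.}
\label{S3}

The subtraction has three stages. We average over $\cG$, project onto supersymmetric functionals, and remove the breaking of the ST identity. Let $E$ be the average with the normalized Haar measure. The partially renormalized $L$-loop term is
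\begin{equation}\label{main}
\boxed{\ \Gamma_p=\hat\Gamma-h\big(b\hat\Gamma+J\big),\qquad \hat\Gamma=PE\,\Gamma_M,\qquad h=\rho-\rho\kappa\rho+\rho\kappa\rho\kappa\rho.\ }
\end{equation}
The projector $P$ is given by (\ref{P}). The operator $\rho$ is given by (\ref{eta}) on terms with matter fields or sources, and by (\ref{rho}) on the other terms. We construct these operators in turn, and then show that only invariant divergences remain in $\Gamma_p$.

\subsection{Supersymmetry.}

A \emph{sector} is the set of terms with a prescribed number of legs of each superfield. In a given sector, let $\vartheta^\alpha$ be the odd first-order variational operator which replaces a superfield $\Psi$ by $\theta^\alpha\Psi$. It acts on the chiral superfields if the sector has chiral legs, and on $V,V^*$ otherwise. Multiplication by $\theta^\alpha$ preserves chirality, so $\vartheta^\alpha$ is well defined. Let $N$ be the number of legs on which it acts. Define $\bar\vartheta^\da$ and $\bar N$ in the same way, using $\bar\theta^\da$ and the antichiral superfields.

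On translation invariant functionals all four supercharges anticommute. On superfields $\{Q_\alpha,\theta^\beta\}=\delta_\alpha^\beta$ and $\{Q_\alpha,\bar\theta^{\dot\beta}\}=0$, and similarly for $\bar Q$. With a suitable choice of phases we therefore have
\begin{equation}\label{cliff}
\{Q_\alpha,\vartheta^\beta\}=N\delta_\alpha^\beta,\qquad \{\bar Q_\da,\bar\vartheta^{\dot\beta}\}=\bar N\delta_\da^{\dot\beta},
\end{equation}
and all other anticommutators vanish. Put
\begin{equation}\label{P}
P=\frac{Q_1\vartheta^1}{N}\;\frac{Q_2\vartheta^2}{N}\;\frac{\bar Q_{\dot1}\bar\vartheta^{\dot1}}{\bar N}\;\frac{\bar Q_{\dot2}\bar\vartheta^{\dot2}}{\bar N}.
\end{equation}
In a purely chiral sector $\bar N=0$, and the last two factors are omitted. In a purely antichiral sector the first two are omitted.

\begin{lemma}\label{L1}
Let $\Gamma$ be invariant under translations and $\cG$, and let its supersymmetry variations be local of dimension $\le9/2$. Then $P\Gamma$ is invariant under supersymmetry and $\cG$, and $\Gamma-P\Gamma$ is local of dimension $\le4$. If $\Gamma$ is supersymmetric, then $P\Gamma=\Gamma$.
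\end{lemma}

\begin{proof}
Write the factors in (\ref{P}) as $p_A=Q_A\vartheta^A/N_A$, without summation. By (\ref{cliff}) they are commuting projectors, $Q_Ap_A=0$, and $1-p_A=\vartheta^AQ_A/N_A$. Hence
\[
\Gamma-P\Gamma=\sum_A p_1\cdots p_{A-1}\,N_A^{-1}\vartheta^A\,Q_A\Gamma .
\]
In components $\vartheta^A$ is a substitution without derivatives which lowers the dimension by $1/2$. So the right side is local of dimension $\le4$, and it vanishes for supersymmetric $\Gamma$. The operator $P$ commutes with $\cG$, since it is proportional to $Q^2\bar Q^2\bar\vartheta^2\vartheta^2$, or to $Q^2\vartheta^2$ or its conjugate.

It remains to show that $B=\bar Q_\da P\Gamma$ vanishes in a purely chiral sector; the antichiral case is the same. Use the weight $\nu=(\mbox{dimension})-\frac32R$. It equals $0,2,4$ on the three components of each chiral superfield in the table, and $1$ on $\partial_\mu$. Each $\vartheta^\alpha$ lowers it by $2$. The functional $B$ is local with dimension $\le9/2$ and $R=1$, so it has $\nu\le3$ and $\vartheta^2B=0$. But $Q_\alpha B=0$, and therefore $B=PB=0$.
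\end{proof}

\begin{lemma}\label{L2}
Every element of $\cF$ is a sum of terms of three types:
\begin{itemize}
\item[(a)] $\int d^6z$ of $c^*f(c)$, $\Phi^*f(c)\Phi$ or $f(c)\Phi\Phi\Phi$, and their antichiral analogues;
\item[(b)] $\int d^8z$ of $V^*f(V,c,\bar c)$ or $\bar\Phi f(V,c,\bar c)\Phi$;
\item[(c)] $\int d^8z$ of a density of dimension $\le2$ built from $V,c,\bar c$ and their derivatives.
\end{itemize}
In (a) and (b) there are no derivatives, and the functional determines its density.
\end{lemma}

\begin{proof}
Use $X=PX$. In a purely chiral sector $X$ is proportional to $Q^2(\vartheta^2X)$, and $\vartheta^2X$ has $\nu\le0$. So $\vartheta^2X$ contains only lowest components without derivatives, and $X$ is the chiral integral of a function with $R=2$. This gives (a).

If $N\bar N>0$, then $X$ is $Q^2\bar Q^2$ applied to a local functional of dimension $\le2$ with $R=0$. Thus it is the full superspace integral of a neutral density of dimension $\le2$. Derivatives carry integer $R$-charge. Hence the only possible factors containing matter or sources are $\bar\Phi\Phi$ and $V^*$, and both already have dimension 2. This gives (b) and (c).

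The density in (a) is recovered from the terms linear in the highest components. The density in (b) is recovered by taking $V,c,\bar c$ constant.
\end{proof}

\subsection{Terms with matter fields or sources.}

We change variables among the fields and their derivatives at one point of superspace. Define
\begin{gather*}
\cA_\alpha=U^{-1}D_\alpha U,\qquad \bar\cA_\da=(\bar D_\da U)U^{-1},\\
\bar D_\da\cA_\alpha=-2i\sigma^\mu_{\alpha\da}a_\mu,\qquad D_\alpha\bar\cA_\da=-2i\sigma^\mu_{\alpha\da}\bar a_\mu .
\end{gather*}
The first group of variables is
\begin{equation}
u=\big\{V;\ \partial^k\cA_\alpha,\ \partial^kD^\alpha\cA_\alpha,\ \partial_{(\mu_1}\cdots\partial_{\mu_k}a_{\nu)};\ \mbox{the same for }\bar\cA,\bar a\big\},\qquad k\ge0,
\end{equation}
and the second is $v=\gamma u$. The third group $w$ consists of covariant quantities. In the gauge sector these are $W_\alpha$, $\widetilde W_\da=U^{-1}\bar W_\da U$ with $\bar W_\da=-\frac14D^2\bar\cA_\da$, the curvature $F_{\mu\nu}$ of $a_\mu$, and
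\begin{equation}\label{bianchi}
\cD=\nabla^\alpha W_\alpha=\bar D_\da\widetilde W^\da ,
\end{equation}
together with their independent symmetrized covariant $x$-derivatives. The second equality in (\ref{bianchi}) is the Bianchi identity. We also include in $w$ the fields $\Phi$, $\bar\Phi U$, $\Phi^*$, $c^*$ and $\mathcal V^*$, the last being defined by $\langle V^*,\delta V\rangle=\langle\mathcal V^*,U^{-1}\delta U\rangle$.

The variables $u,v,w$ and the undifferentiated ghost $c$ are independent coordinates. To see this, linearize in $V$. Then $u$ spans the $x$-derivatives of $V$, $DV$, $\bar DV$, $D^2V$, $\bar D^2V$ and the symmetrized derivatives of the vector component $a_\mu-\bar a_\mu$. The variables $w$ span the derivatives of the gauginos, of the auxiliary field and of the field strength. These are all the derivatives of $V$, each counted once. Next, $\gamma V$ determines $\bar c$ through $U^{-1}\gamma U=c+U^{-1}\bar cU$. Up to signs and terms with fewer derivatives of the ghosts, the other $v$ are $\partial^kD_\alpha c$, $\partial^kD^2c$, $\partial^{k+1}c$ and their conjugates. So the change of variables is inverted by substitution in order of increasing dimension. The subtractions involve only variables of dimension $\le2$, apart from $c^*$.

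Every $w$ transforms linearly with the ghost $c$. Hence
\begin{equation}\label{gamma}
\gamma=v^I\frac{\partial}{\partial u^I}+c^aT_a-\frac12f_{abc}c^bc^c\frac{\partial}{\partial c^a},\qquad [T_a,T_b]=f_{abc}T_c,
\end{equation}
where $T_a$ generates the action of $\g$ on functions of $w$. In particular, a ghost-free density which transforms covariantly depends only on $w$. The shift (\ref{shift}) leaves $u,v,w$ fixed. So a shift invariant density does not depend on the abelian components of the coordinate $c$.

Let $n_\z$ count the abelian variables $u,v$, and let $\pi_\z$ set them to zero. Define $n_\s,\pi_\s$ likewise. Put
\begin{equation}\label{eta}
\eta=\frac1{n_\z}\Big(u\frac{\partial}{\partial v}\Big)_\z+\frac1{n_\s}\Big(u\frac{\partial}{\partial v}\Big)_\s\pi_\z+\frac1{T_aT_a}\,T_b\frac{\partial}{\partial c^b}\,\pi_\s\pi_\z ,
\end{equation}
where $a,b$ run over $\s$ and each inverse is defined to be zero on the kernel. Division by $n$ amounts to scaling the corresponding $u,v$ by $t$ and taking $\int_0^1dt/t$. On terms of types (a) and (b), $\rho$ is defined by applying $\eta$ to the density. For antichiral densities $-\bar c$ takes the place of $c$.

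\begin{lemma}\label{L3}
Let $F$ be a density invariant under $G$ and (\ref{shift}), with $\gamma F=0$. Suppose that it has degree one or two in the ghosts, or is of the form $c^*f(c)$. Then $F=\gamma\eta F$. If $F$ is at most linear in the abelian ghosts, then $\eta F$ does not contain them. If $F$ has ghost degree one, then
\begin{equation}\label{ray}
\eta F=\int_0^1dt\;u^I\frac{\partial F}{\partial v^I}(tu,w),
\end{equation}
and this is the only solution of $\gamma y=F$ which vanishes at $u=0$.
\end{lemma}

\begin{proof}
By (\ref{gamma}), the anticommutator of $\gamma$ with $(u\,\partial/\partial v)_\z$ is $n_\z$, and similarly for $\s$. The operators $n$ and $\pi$ commute with $\gamma$. The term of $c^aT_a$ with $a\in\z$ annihilates $G$-invariant densities. For indices in $\s$,
\[
\Big\{\gamma,T_b\frac{\partial}{\partial c^b}\Big\}=f_{abd}c^aT_d\frac{\partial}{\partial c^b}+T_bT_b-f_{abc}T_bc^c\frac{\partial}{\partial c^a}=T_bT_b .
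\]
Therefore $\gamma\eta+\eta\gamma=1-\pi_0\pi_\s\pi_\z$, where $\pi_0$ projects functions of $w$ onto $\s$-singlets. By $G$-invariance, the dependence of $\pi_0\pi_\s\pi_\z F$ on $c$ is an invariant antisymmetric form on $\s$. There are no such forms of degree one or two. For $F=c^*f(c)$ the projection vanishes because $c^*$ has no singlet component. This proves $F=\gamma\eta F$.

The first term of (\ref{eta}) removes one abelian ghost, and the other two contain $\pi_\z$. This proves the second statement.

In ghost degree one, the third term of $\eta F$ is a $G$-invariant function of $w$ lying in the image of $1-\pi_0$, so it vanishes. Hence $\eta F$ vanishes at $u=0$. The equation $\gamma y=F$ gives $\partial y/\partial u^I=\partial F/\partial v^I$, which yields (\ref{ray}) and uniqueness.
\end{proof}

The Casimir operator is thus needed only for terms with sources. It acts there on the adjoint representation and on the product $\Phi^*\otimes\Phi$.

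\subsection{Terms containing only the gauge superfield and ghosts.}

For a term of type (c) the density is defined only up to total derivatives, so Lemma \ref{L3} cannot be applied to it. We apply the lemma to its variational derivative, which is unambiguous.

Let $\Delta\in\cF$ be of type (c), with ghost number one and $\gamma\Delta=0$. Under $\delta U=U\xi$ it changes by
\begin{equation}
\delta\Delta=\int d^8z\,\langle\xi,k\rangle ,
\end{equation}
where all derivatives have been moved off $\xi$. This variation commutes with $\gamma$ if we set $\gamma\xi=-[c,\xi]$, that is, if $\xi$ is included among the $w$. Since $\xi$ is arbitrary, $\gamma\langle\xi,k\rangle=0$ at each point. Define
\begin{equation}\label{rho}
\rho\Delta=\int_0^1ds\int d^8z\,\big\langle V,Y[sV]\big\rangle,\qquad Y=\int_0^1dt\;u^I\frac{\partial k}{\partial v^I}(tu,w).
\end{equation}
By Lemma \ref{L3}, $\gamma\langle\xi,Y\rangle=\langle\xi,k\rangle$. The same formula defines $\rho$ as a linear operator on all terms of type (c) with one ghost, and we set $\rho=0$ on ghost-free terms.

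Let $\Delta(\omega)$ denote $\Delta$ with $(c,\bar c)$ replaced by commuting gauge parameters $\omega=(\Lambda,\bar\Lambda)$, and put
\begin{equation}\label{C}
C(\omega)=\Delta(\omega)-\int d^8z\,\big\langle\Lambda+U^{-1}\bar\Lambda U,\,Y\big\rangle .
\end{equation}

\begin{lemma}\label{L4}
There is a totally symmetric $G$-invariant tensor $r$ such that
\begin{equation}\label{r}
C(\omega)=r_{abc}\Big(\int d^6z\,\Lambda^aW^{b\alpha}W^c_\alpha+\int d^6\bar z\,\bar\Lambda^a\bar W^b_\da\bar W^{c\da}\Big).
\end{equation}
If $r=0$, then $\Delta=\gamma\rho\Delta$. Conversely, if $\Delta=\gamma X$ with $X\in\cF$ of type (c), then $r=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the form of $C$.} Regard $\omega$ as the vector field $\delta U=\bar\Lambda U+U\Lambda$ on the space of gauge superfields. Let $d$, $i_\omega$ and $L_\omega$ be the exterior derivative, contraction and Lie derivative on this space. Introduce the one-form $\beta(\xi)=\int d^8z\langle\xi,Y\rangle$ and its curl $\Omega=d\beta$. Then $C(\omega)=\Delta(\omega)-i_\omega\beta$. The equations $\gamma\Delta=0$ and $\gamma\langle\xi,Y\rangle=\langle\xi,k\rangle$ read
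\[
L_{\omega_1}\Delta(\omega_2)-L_{\omega_2}\Delta(\omega_1)=\Delta([\omega_1,\omega_2]),\qquad L_\omega\beta=d\Delta(\omega).
\]
Cartan's formulas $L_\omega=di_\omega+i_\omega d$ and $[L_{\omega_1},i_{\omega_2}]=i_{[\omega_1,\omega_2]}$ then give
\begin{equation}\label{cartan}
L_\omega\Omega=0,\qquad dC(\omega)=i_\omega\Omega,\qquad L_{\omega_1}C(\omega_2)=C([\omega_1,\omega_2]).
\end{equation}
Write the $\Lambda$-dependent part of $C$ as $\int d^6z\langle\Lambda,H\rangle$. Here $H$ is a local chiral scalar of dimension $\le3$ with $R=2$. By the last equation in (\ref{cartan}) it is covariant, so it depends only on $w$. To have $R=2$ it must contain two factors $W_\alpha$, and these exhaust its dimension. Thus $H_a=r_{abc}W^{b\alpha}W^c_\alpha$, with $r$ invariant and symmetric in $b,c$. The $\bar\Lambda$-dependent part has the conjugate form, with some tensor $\bar r$.

\emph{Step 2: the curl vanishes at $V=0$.} Expand $\Omega=\Omega_0+\Omega_1+\ldots$ in powers of $V$. Each term is uniquely written as $\int d^8z\langle\xi,\mathcal O\zeta\rangle$, with a scalar differential operator $\mathcal O$ of dimension $\le2$.

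Since $C$ has no term linear in $V$, the second equation in (\ref{cartan}) shows that $\mathcal O_0\zeta$ is unchanged by $\zeta\to\zeta+\Lambda+\bar\Lambda$. It is therefore linear in the linearized $w(\zeta)$. The only scalar available is $\cD$, so $\mathcal O_0=t\,D^\alpha\bar D^2D_\alpha$ with an invariant matrix $t$. The operator $D^\alpha\bar D^2D_\alpha$ is symmetric, so $t$ is antisymmetric. An invariant antisymmetric form vanishes if either argument lies in $\s$.

It remains to examine the abelian fields. Set all others to zero. The most general quadratic term of $\Delta$ is then
\[
\int d^8z\,V^b\big[(m_{ab}+n_{ab}\partial^2)c^a+(\bar m_{ab}+\bar n_{ab}\partial^2)\bar c^a\big].
\]
The condition $\gamma\Delta=0$ gives $\bar m=m^T$ and $\bar n=n^T$. Invariance under (\ref{shift}) gives $\bar m=m$. As $\gamma a_\mu=\partial_\mu c$ and $\gamma\bar a_\mu=\partial_\mu\bar c$, formula (\ref{rho}) yields
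\begin{equation}\label{Ylin}
Y_b=m_{ab}V^a+n_{ab}\,\partial^\mu a^a_\mu+n_{ba}\,\partial^\mu\bar a^a_\mu+O(V^2).
\end{equation}
Integration by parts shows that the maps $V\mapsto\partial^\mu a_\mu$ and $V\mapsto\partial^\mu\bar a_\mu$ are transposes of each other. So the linear operator in (\ref{Ylin}) is symmetric. Hence $t=0$ and $\Omega_0=0$.

\emph{Step 3: the curl is determined by $r$.} By the first equation in (\ref{cartan}), the lowest nonzero $\Omega_n$ is invariant under $V\to V+\Lambda+\bar\Lambda$. Its coefficients are thus of degree $n$ in the linearized $w$, each of which has dimension at least $3/2$. This is impossible for $n\ge2$. So $\Omega_1=0$ implies $\Omega=0$. For $n=1$ the general form is
\[
\Omega_1(\xi,\zeta)=\int d^8z\,\xi^a\big(A_{abc}W^{c\alpha}D_\alpha\zeta^b+\bar A_{abc}\bar W^c_\da\bar D^\da\zeta^b+B_{abc}\cD^c\zeta^b\big).
\]
For any even superfield $f$ we have, at the linearized level,
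\begin{equation}\label{parts}
\int d^8z\,(W^\alpha D_\alpha f+\cD f)=\int d^8z\,(\bar W_\da\bar D^\da f+\cD f)=0 .
\end{equation}
Using this to impose antisymmetry in $\xi,\zeta$, we find $A_{abc}=A_{bac}$. Also by (\ref{parts}), the variation of the $\Lambda$-dependent part of $C$ is, to first order in $V$,
\[
2r_{bac}\int d^8z\,\Lambda^bW^{c\alpha}D_\alpha\xi^a=-2r_{bac}\int d^8z\,\xi^a\big(W^{c\alpha}D_\alpha\Lambda^b+\cD^c\Lambda^b\big).
\]
By (\ref{cartan}) this equals $-\Omega_1(\xi,\Lambda)$. Hence $A_{abc}=B_{abc}=2r_{bac}$. The same computation with $\bar\Lambda$ gives $\bar A_{abc}=B_{abc}=2\bar r_{bac}$. Thus $\bar r=r$, and the symmetry of $A$ makes $r$ totally symmetric. This proves (\ref{r}).

\emph{Step 4: $r=0$ is sufficient.} If $r=0$, then $\Omega=0$ by Step 3. So $\beta$ is the differential of its integral along the ray $sV$. On this ray $U^{-1}\partial_sU=V$, and the integral is $\rho\Delta$. Consequently
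\[
d\big(\Delta(\omega)-L_\omega\rho\Delta\big)=L_\omega\beta-L_\omega\beta=0 .
\]
The expression in parentheses equals its value at $V=0$. There it is the full superspace integral of an expression linear in $\Lambda,\bar\Lambda$ and containing no other field, so it vanishes.

\emph{Step 5: $r=0$ is necessary.} Let $\Delta=\gamma X$ and $\delta X=\int d^8z\langle\xi,Y'\rangle$. Then $Y'-Y$ is a covariant scalar of dimension $\le2$. So it equals $y+t'\cD$ with constant $y$ and $t'$. The $\Lambda$-dependent part of (\ref{C}) is $\int d^8z\langle\Lambda,y+t'\cD\rangle$. It vanishes because $\bar D^2\cD=0$ by (\ref{bianchi}).
\end{proof}

The tensor $r$ is the coefficient of the covariant anomaly. The expression found for $\Omega_1$ has the structure obtained by a direct one-loop calculation in \cite{OOSY}.

\subsection{The complete subtraction.}

Let $\Delta\in\cF$ have ghost number one. Split it by source degree as $\Delta_2+\Delta_1+\Delta_0$; by Lemma \ref{L2} there are no other terms. The operator $h$ in (\ref{main}) gives $h\Delta=X_2+X_1+X_0$, where
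\begin{equation}\label{X}
X_2=\rho\Delta_2,\qquad X_1=\rho(\Delta_1-\kappa X_2),\qquad X_0=\rho(\Delta_0-\kappa X_1).
\end{equation}
If $b\Delta=0$, we shall see that $\Delta_0-\kappa X_1$ is $\gamma$-closed. We denote by $r(\Delta)$ the tensor (\ref{r}) of its part of type (c).

\begin{theorem}\label{T1}
Let $\Delta\in\cF$ have ghost number one and satisfy $b\Delta=0$. Then $h\Delta\in\cF$, and the following are equivalent:
\begin{center}
(i) $r(\Delta)=0$;\qquad (ii) $\Delta=b\,h\Delta$;\qquad (iii) $\Delta=bX$ for some $X\in\cF$.
\end{center}
If $\Delta$ is at most linear in the abelian ghosts, then $h\Delta$ does not contain them.
\end{theorem}

\begin{proof}
The operations (\ref{eta}) and (\ref{rho}) preserve the dimension, commute with $\cG$ and give superspace integrals without explicit $\theta$. They introduce neither the abelian part of the coordinate $c$ nor that of $V^*$. So $h\Delta\in\cF$. The last statement follows from Lemma \ref{L3}, since $\kappa$ introduces no ghosts.

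The equation $b\Delta=0$ means
\[
\gamma\Delta_2=0,\qquad \gamma\Delta_1+\kappa\Delta_2=0,\qquad \gamma\Delta_0+\kappa\Delta_1=0 .
\]
The density of $\Delta_2$ has the form $c^*f(c)$, plus its antichiral analogue. So $\Delta_2=\gamma X_2$ by Lemma \ref{L3}. Next,
\[
\gamma(\Delta_1-\kappa X_2)=-\kappa\Delta_2+\kappa\gamma X_2=0 .
\]
The densities of $\Delta_1-\kappa X_2$ have ghost degree two, so it equals $\gamma X_1$. Finally,
\[
\gamma(\Delta_0-\kappa X_1)=-\kappa\Delta_1+\kappa(\Delta_1-\kappa X_2)=0 ,
\]
and altogether $\Delta-b(X_2+X_1)=\Delta_0-\kappa X_1$. The operator $\gamma$ preserves the number of matter legs. We may therefore apply Lemma \ref{L3} to the terms of $\Delta_0-\kappa X_1$ with matter, and Lemma \ref{L4} to the rest. This proves that (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii) and put $X'=X-X_2-X_1$. Then $bX'=\Delta_0-\kappa X_1$ contains no sources. If the component $X'_{top}$ of highest source degree contains sources, it is $\gamma$-closed. It has ghost number zero, so Lemma \ref{L3} applies and gives $X'_{top}=\gamma\rho X'_{top}$. Replacing $X'$ by $X'-b\rho X'_{top}$ lowers the source degree without changing $bX'$. After at most two such steps $X'$ contains no sources. Then $\Delta_0-\kappa X_1=\gamma X'$, and $r(\Delta)=0$ by Lemma \ref{L4}.
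\end{proof}

By linearity, the remainder $\Delta-bh\Delta$ depends on $\Delta$ only through $r(\Delta)$. It is the consistent anomaly. If a real counterterm is wanted for a real $\Delta$, one may replace $h\Delta$ by its real part.

The last part of the proof also recovers the known invariant counterterms \cite{PSbook}. A $b$-closed element of $\cF$ with ghost number zero equals $bZ+X_{inv}$, where $X_{inv}$ is gauge invariant and contains no sources. The term $bZ$ is a redefinition of the fields, in general nonlinear in $V$. The matter densities of $X_{inv}$ depend only on $w$, and the current of its pure gauge part is $y+t'\cD$. So $X_{inv}$ renormalizes the terms of $S_{inv}$ and the Fayet--Iliopoulos terms.

\begin{theorem}\label{T2}
Let the regularization be admissible, let the orders below $L$ be renormalized as in Section \ref{S2}, and put $\Delta=b\hat\Gamma+J$. Then $\Delta\in\cF$ and $b\Delta=0$.

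If $r(\Delta)=0$, the functional $\Gamma_p$ in (\ref{main}) is invariant under supersymmetry and $\cG$ and satisfies (\ref{ST}). It differs from $\Gamma_M$ by a local functional of dimension $\le4$, and its divergent part is a $b$-closed element of $\cF$. Subtracting this part completes the $L$-loop renormalization and allows the procedure to be repeated. If $r(\Delta)\ne0$, no counterterm in $\cF$ restores (\ref{ST}).

The tensor $r$ vanishes in every loop if $\g$ has no invariant symmetric tensor of rank three, or if the theory is invariant under charge conjugation.
\end{theorem}

\begin{proof}
By (A2), $\Gamma'-E\Gamma'$ is an average of local functionals of dimension $\le4$, so it is one itself. The supercharges transform among themselves under $\cG$, so Lemma \ref{L1} applies to $E\Gamma'$ and to $EZ_M$. Thus $\hat\Gamma=\hat\Gamma'+\hat Z$, where $\hat\Gamma'=PE\Gamma'$ is finite and invariant, $\hat\Gamma'-\Gamma'$ is local, and $\hat Z=PEZ_M\in\cF$.

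Put $\Delta'=b\hat\Gamma'+J$, so that $\Delta=\Delta'+b\hat Z$. By (A2), $\Delta'$ is local, has dimension $\le4$ and is $b$-closed. It is invariant under supersymmetry and $\cG$, since $\hat\Gamma'$ and $J$ are. The functional $\hat\Gamma'$ contains no abelian ghosts and no abelian components of $V^*$. So $b\hat\Gamma'$ is at most linear in these ghosts, and (\ref{shift}) changes it by the rigid $\z$-variation of $\hat\Gamma'$, which is zero. Hence $\Delta'$ and $\Delta$ belong to $\cF$. We have
\[
\Gamma_p=(\hat\Gamma'-h\Delta')+(\hat Z-hb\hat Z).
\]
By Theorem \ref{T1}, $r(b\hat Z)=0$ and the second bracket is $b$-closed. The first bracket is finite, and it satisfies (\ref{ST}) exactly when $r(\Delta')=r(\Delta)=0$. All the subtractions are local and free of abelian ghosts and of abelian components of $V^*$. The assumptions on the lower orders therefore hold at the next loop. The statement for $r\ne0$ is the implication (iii)$\Rightarrow$(i).

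The first criterion for $r=0$ is immediate from Lemma \ref{L4}. For the second, note that the construction commutes with charge conjugation, so $r$ is invariant under it. The cubic polynomial $r(x,x,x)$ is then both even and odd on a Cartan subalgebra, and vanishes there. Every element of $\g$ is conjugate to an element of this subalgebra, so $r=0$.
\end{proof}

The second criterion covers supersymmetric QED, supersymmetric QCD and pure supersymmetric Yang--Mills theory with any gauge group. The finite parts of the invariant counterterms remain free and are fixed by normalization conditions.

\section{Application at the one-loop level.}
\label{S4}

We take massless matter in the Feynman gauge, and multiply each propagator of the component fields by its own smooth cut-off function. For the matter scalars $\varphi$ and for the $\theta^2$-component of $V$ we choose $K(k)=\exp(-k^2/M^2)$. The other functions are arbitrary. This breaks both supersymmetry and gauge invariance, so the method of \cite{SS1,SS2} does not apply. We shall find the subtractions for the vertices $\bar\Phi V^n\Phi$ for all $n$ at once.

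In these sectors $\vartheta$ acts only on $\Phi$, and $\bar\vartheta$ only on $\bar\Phi$. Hence $P\Gamma_M$ is determined by the amplitudes whose matter legs are the auxiliary fields $\bar F,F$. The amplitudes with scalar or spinor matter legs need not be calculated, although the former can diverge quadratically.

By Lemma \ref{L2} the breaking has no derivatives. It is therefore enough to take $V,c,\bar c$ constant and give the matter legs a momentum $p\ne0$. A constant $V$ is supersymmetric, so
\[
P\Gamma_M=\int d^8z\,\bar\Phi\,\Sigma(p,V)\,\Phi ,
\]
where $\Sigma$ is the $\bar FF$ amplitude, normalized to equal $U$ at the tree level. The scalar propagator in this background is
\begin{equation}
G(k)=\frac1{k^2}\,\frac{K(k)}{1+K(k)(U-1)}=\frac1{k^2}\sum_{j\ge0}K(k)^{j+1}(1-U)^j .
\end{equation}

First consider the terms of order $\bar\lambda\lambda$, for an arbitrary gauge group. No amplitude with sources occurs in this order, so $\Delta=\gamma\hat\Gamma$. The only diagram has two scalar lines:
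\begin{equation}\label{SigmaY}
\Sigma^i{}_n=\frac12\,\bar\lambda^{ijk}\lambda_{lmn}\int\frac{d^4q}{(2\pi)^4}\,G(q)^l{}_j\,G(q+p)^m{}_k .
\end{equation}
If each $G(q)$ is replaced by $K(q)U^{-1}/q^2$, the result is proportional to $\bar\lambda\lambda\,U$ by the invariance of $\lambda$. This part does not contribute to $\Delta$. In the remainder the integrand vanishes where the cut-off functions equal one. We may therefore set $p=0$ in it as $M\to\infty$, and use
\begin{equation}\label{frullani}
\int\frac{d^4q}{(2\pi)^4}\,\frac{K(q)^{j+2}-K(q)^2}{q^4}=-\frac1{16\pi^2}\ln\Big(1+\frac j2\Big).
\end{equation}
The remainder vanishes at $V=0$. By the uniqueness statement in Lemma \ref{L3} it is precisely $h\Delta$:
\begin{equation}\label{exY}
h\Delta=-\frac1{32\pi^2}\sum_{j,l\ge0}\ln\Big(1+\frac{j+l}2\Big)\int d^8z\;\bar\Phi\,\bar\lambda\big[(1-U)^j\otimes(1-U)^l\big]\lambda\,\Phi .
\end{equation}
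The indices are contracted as in (\ref{SigmaY}).

Next consider supersymmetric QED, where again $\Delta=\gamma\hat\Gamma$. In the Feynman gauge the propagator of $V$ is proportional to $\delta^4(\theta-\theta')$. Only one diagram then contributes to the $\bar FF$ amplitude. It contains a scalar line and a line of the $\theta^2$-component of $V$, and each of its vertices carries a factor $U$. For the field of charge $+1$,
\begin{equation}
\Sigma=-2e^2U^2\int\frac{d^4q}{(2\pi)^4}\,\frac{K(q)}{q^2}\,G(q+p).
\end{equation}
The coefficient is that of the two-point function in \cite{SS1}. The same argument with (\ref{frullani}) gives, for $\alpha=e^2/4\pi$,
\begin{equation}\label{exQ}
h\Delta=\frac{\alpha}{2\pi}\sum_{j\ge1}\ln\Big(1+\frac j2\Big)\int d^8z\;\bar\Phi\,U^2(1-U)^j\,\Phi .
\end{equation}
For the field of charge $-1$ one replaces $U$ by $U^{-1}$. After (\ref{exY}) or (\ref{exQ}) is subtracted, the remaining divergence is proportional to $\int d^8z\,\bar\Phi U\Phi$, with the matrix $\bar\lambda\lambda$ inserted in the first case. This agrees with Theorem \ref{T2}.

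We can compare with the sharp supersymmetric cut-off used in \cite{SS1}. In that case $K^2=K$ and the remainder vanishes. This agrees with the finding there that the two-point and three-point matter functions are renormalized by the same constant. In the two-point function of $V$, that cut-off produces a breaking of the form $n\int d^8z\,V\partial^2(c+\bar c)$. Since $a_\mu+\bar a_\mu=\partial_\mu V$, equation (\ref{Ylin}) gives $Y=n\,\partial^2V$, and (\ref{rho}) gives $\frac n2\int d^8z\,V\partial^2V$. This is the form of the noninvariant counterterm found in \cite{SS1}.

\section{Conclusion.}

We have replaced the recursive subtraction of \cite{SS1,SS2} by the single formula (\ref{main}). It applies to abelian and non-abelian theories with chiral matter, in any loop and for any number of legs, and it does not require a supersymmetric regularization. Its only obstruction is the tensor $r$ defined by (\ref{C}) and (\ref{r}).

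Theorem \ref{T1} is an unconditional algebraic statement. Theorem \ref{T2} uses the standard properties (A1) and (A2) of the regularization, and concerns the ultraviolet problem only. We have not studied the removal of the infrared cut-off in the non-abelian theory. For chiral theories not covered by the two criteria of Theorem \ref{T2}, the vanishing of $r$ in all loops requires one-loop anomaly cancellation and the nonrenormalization theorem for the anomaly, which we have not rederived. Soft supersymmetry breaking requires further external superfields and is not treated here.

\end{document}
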